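\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{On the abundancy of weird numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benkoski and Erd\H{o}s asked in 1974 for a constant $C$ such that every positive integer $n$ with $\sigma(n)>Cn$ is a sum of distinct proper divisors of itself. The value $C=3$ has been expected to work, while the best value known so far was $C=633$. We confirm the expectation by showing that
\[ \sigma(n)\geq 3n \]
is sufficient. In other words, every weird number has abundancy less than $3$. The proof is elementary. It compares the longest run of consecutive integers with the widest gap in the set of sums of distinct divisors.
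\end{abstract}

\maketitle


\section{Introduction}

\subsection{The problem}
Many questions of Erd\H{o}s ask when a collection of unit fractions must contain some that add up to $1$. A large total is not enough in general, as the reciprocals of the primes show. This note deals with the case in which the denominators are the divisors of a single number.

Let $\sigma(n)$ be the sum of the positive divisors of $n$. The \emph{abundancy} of $n$ is
\[ h(n):=\frac{\sigma(n)}{n}=\sum_{d\mid n}\frac{1}{d}. \]
The number $n$ is \emph{pseudoperfect} if it is a sum of distinct proper divisors of itself or, equivalently, if $1$ is a sum of distinct fractions $1/d$ with $d\mid n$ and $d>1$. This requires $h(n)\geq2$. Numbers with $h(n)>2$ that still fail to be pseudoperfect are called \emph{weird}, and the first of them is $70$.

Benkoski and Erd\H{o}s \cite[p.~617]{BE74} raised the following question, which is Problem \#825 in Bloom's collection \cite{EP}.
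\begin{quote}
\emph{Is there a constant $C$ such that every $n$ with $h(n)>C$ is pseudoperfect?}
\end{quote}
Such a constant is now known to exist, and Hisamoto \cite{His26} proved that one can take $C=633$. It is expected that $C=3$ already suffices; see \cite[Remark~1]{His26}. We prove that it does.

\begin{theorem}\label{thm:main}
Every positive integer $n$ with $\sigma(n)\geq 3n$ is a sum of distinct proper divisors of $n$.
\end{theorem}

In particular, every multiply perfect number $n>1$, even or odd, is pseudoperfect.

\subsection{The approach}
We build a number one prime power at a time and follow two features of its set of sums of distinct divisors: the longest run of consecutive integers and the widest gap. Once the run is much longer than the gap, one more prime factor produces a pseudoperfect number.

Some prime factors do not widen the gap at all, and we call them \emph{free}. The main observation is that the free primes account for all of the abundancy in excess of $2$. On the other hand, a short Fourier argument shows that a suitable multiple of $\log P$ primes below $P$, however they are chosen, produce a run of length $P$. A weird number can therefore have only few free primes in any range. If its abundancy were at least $3$, it would have to be divisible by several primes up to $23$, and then we can write down a run by hand.

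Section \ref{sec:warmup} illustrates these ideas and is not needed for the proof, which occupies Sections \ref{sec:lemmas} and \ref{sec:proof}. No computer search is involved, and all numerical inequalities can be checked on a pocket calculator.

\subsection{The literature}
Benkoski and Erd\H{o}s \cite{BE74} showed that the weird numbers have positive density. Further questions about them are collected in \cite[\S B2]{Guy04}, and many examples are computed in \cite{AHMP19}. The existence of the constant $C$ was established by Larsen \cite{Lar26}. According to the account in \cite[Problem \#825]{EP}, he also showed that $C=2+\varepsilon$ works for numbers all of whose prime factors are large in terms of $\varepsilon$. We give a quantitative form of that statement in Section \ref{sec:concrete}. Hisamoto's argument \cite{His26} begins by discarding all prime factors below $8.371\cdot10^{45}$, which accounts for most of the size of his constant. To reach $3$ one has to put the small primes to use.

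Several of our tools are old. Controlling the gaps in a set of subsums by comparing each term with the sum of the smaller ones goes back to Kakeya \cite{Kak14}. Lemma \ref{lm:runs}(a) is the mechanism behind the description of the practical numbers by Stewart \cite{Ste54} and Sierpi\'{n}ski \cite{Sie55}. Lemma \ref{lm:runs}(b) trades some terms for others, so that only their difference is felt. This device is used for divisors in \cite{His26} and for harmonic subseries by Kova\v{c} \cite{Kov24}. The general plan of first creating a run and then enlarging it is also present in \cite{His26}.

\subsection{Notation}
The letters $p$ and $q$ always denote primes. Let $S(m)$ be the set of all sums of distinct divisors of $m$, where both the empty sum and the divisor $m$ are allowed. A \emph{run of length $\ell$} is a set of integers $\{a,a+1,\ldots,a+\ell\}$. We write:
\begin{itemize}
\item $\ell(m)$ for the largest length of a run contained in $S(m)$;
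\item $g(m)$ for the largest difference of two consecutive elements of $S(m)$;
\item $m_{<y}$ for the largest divisor of $m$ composed of primes less than $y$.
\end{itemize}
We also put
\[ \rho(m):=\frac{\sigma(m)}{g(m)},\qquad K(m):=\frac{\sigma(m)+g(m)}{m},\qquad w(\mathcal{A}):=\prod_{p\in\mathcal{A}}\frac{p}{p-1}, \]
where $\mathcal{A}$ is a finite set of primes, and we shorten $w(\{5,7\})$ to $w(5,7)$, etc. We will often use that $h(p^e)<w(p)$ and that every multiple of a pseudoperfect number is pseudoperfect.


\section{Warming up with small numbers}
\label{sec:warmup}

\subsection{Example \#1}
The set $S(2^k)=\{0,1,\ldots,2^{k+1}-1\}$ is a single run. For an odd prime $q<2^{k+1}$ we can write
\[ 2^kq=q(2^k-1)+q. \]
The first summand is made of divisors of $2^kq$ that are multiples of $q$, and it nearly hits the target. The second one is a correction taken from the run. All our representations will have this form.

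\subsection{Example \#2}
The set $S(70)$ consists of all integers from $0$ to $144$ except $4$ and $140$, so $\ell(70)=134$ and $g(70)=2$. The gap is the same as for the number $10$, which means that the prime $7$ came for free. Although $70$ is weird, the identity $70q=69q+q$ shows that $70q$ is pseudoperfect for every prime $11\leq q\leq139$. Thus the abundancy of $70$ cannot be raised by any of these primes without destroying weirdness.

\subsection{Example \#3}
An odd number has no long run starting at $0$, since the sum $2$ is missing. A pair of twin primes can stand in for the divisor $2$, at the price of moving the run elsewhere:
\[ \{11,\ 11+1,\ 13,\ 13+1\}\subseteq S(11\cdot13). \]
Adjoining the primes $3$, $5$, $7$ multiplies the length of this run by $4$, $6$, $8$, so that $m=3\cdot5\cdot7\cdot11\cdot13$ has $\ell(m)\geq576$. To estimate the gap it is better to take the primes in a different order. We have $g(105)=18$, and the primes $11$ and $13$ then come for free, so $g(m)\leq18$. The ratio $576/18=32$ tells us how large a further prime $q$ the correction can handle. This use of two different orders will reappear at the end of the proof.


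\section{Arithmetic lemmas}
\label{sec:lemmas}

If $p\nmid m$ and $e\geq1$, then sorting the divisors of $mp^e$ according to divisibility by $p$ gives
\begin{equation}\label{eq:split}
S(mp^e)=S(m)+p\,S(mp^{e-1}).
\end{equation}
We begin with two ways of lengthening a run.

\begin{lemma}\label{lm:runs}
\textup{(a)} If $p\nmid m$ and $p\leq\ell(m)+1$, then $\ell(mp^e)\geq\sigma(p^e)\,\ell(m)$ for all $e\geq1$.

\textup{(b)} If $p$ and $p+\delta$ are primes not dividing $m$ and $1\leq\delta\leq\ell(m)+1$, then
\[ \ell\big(mp(p+\delta)\big)\geq(\delta+1)\,\ell(m). \]
\end{lemma}

\begin{proof}
If $I$ and $J$ are runs of lengths $\ell\geq\delta-1$ and $\ell'$, then $I+\delta J$ is a run of length $\ell+\delta\ell'$. Part (a) follows from this and \eqref{eq:split} by induction on $e$. For part (b), let $I=\{a,\ldots,b\}$ be a longest run in $S(m)$. For any $i,j\in I$ the number
\begin{equation}\label{eq:trade}
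i+p(a+b-j)+(p+\delta)j=p(a+b)+i+\delta j
\end{equation}
lies in $S(mp(p+\delta))$, so this set contains a translate of $I+\delta I$.
\end{proof}

Next we turn to the gaps. Say that $m$ \emph{absorbs} a prime $p\nmid m$ if $p\leq\rho(m)+1$.

\begin{lemma}\label{lm:gaps}
Let $p\nmid m$ and $e\geq1$.

\textup{(a)} If $m$ absorbs $p$, then $h(m)\geq2-2/p$ and
\[ g(mp^e)\leq g(m),\qquad \rho(mp^e)\geq(p+1)\rho(m),\qquad K(mp^e)\leq h(m)\,w(p). \]

\textup{(b)} If $m$ does not absorb $p$, then
\[ g(mp^e)\leq p^eg(m),\qquad \rho(mp^e)\geq\rho(m),\qquad K(mp^e)\leq K(m). \]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:gaprec}
g(mp^e)\leq\max\big\{g(m),\ p\,g(mp^{e-1})-\sigma(m)\big\}.
\end{equation}
Let $s<s'$ be consecutive elements of the set \eqref{eq:split}, and let $y$ be the largest element of $pS(mp^{e-1})$ not exceeding $s$. If $s<y+\sigma(m)$, then $y+S(m)$ has an element that is at most $s$ and an element greater than $s$, so $s'-s\leq g(m)$. Otherwise $y$ has a successor $y'$ in $pS(mp^{e-1})$, since $s$ is not the largest element of \eqref{eq:split}. Then $s'\leq y'$ and $s'-s\leq y'-y-\sigma(m)$. This proves \eqref{eq:gaprec}.

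In case (a) we have $pg(m)-\sigma(m)\leq g(m)$, so induction gives $g(mp^e)\leq g(m)$. The bound for $\rho$ follows, and so does
\[ K(mp^e)\leq h(m)h(p^e)+\frac{h(m)}{(p-1)p^e}=h(m)\,\frac{p}{p-1}. \]
A sum of distinct divisors of $m$ is either at most $\sigma(m)-m$ or at least $m$, so $g(m)\geq2m-\sigma(m)$. Together with $(p-1)g(m)\leq\sigma(m)$ this yields $h(m)\geq2-2/p$.

In case (b) the sequence given by $G_0=g(m)$ and $G_e=pG_{e-1}-\sigma(m)$ is increasing, so \eqref{eq:gaprec} gives
\[ g(mp^e)\leq G_e=p^eg(m)-\sigma(m)\sigma(p^{e-1}). \]
This implies the first two inequalities. Adding $\sigma(mp^e)$ to both sides gives the third.
\end{proof}

An odd prime factor $p$ of $n$ is called \emph{free in $n$} if $n_{<p}$ absorbs $p$. Let
\[ \cQ(n)=\{q_1<q_2<\cdots\} \]
be the set of free primes. Apply Lemma \ref{lm:gaps} to the odd prime factors of $n$ in increasing order. For every $y\geq3$ we obtain
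\begin{equation}\label{eq:Ktail}
K(n)\leq K(n_{<y})\,w\big(\cQ(n)\cap[y,\infty)\big).
\end{equation}
Since $g(2^k)=1$ and $K(2^k)=2$ for all $k\geq0$, the choice $y=3$ gives
\begin{equation}\label{eq:Kall}
h(n)<K(n)\leq2\,w(\cQ(n)).
\end{equation}
If $\cQ(n)$ is not empty, then in the same way
\begin{align}
h(n)&<h(n_{<q_1})\,w(\cQ(n)), \label{eq:Kfirst}\\
\rho(n)&\geq(q_1-1)\prod_{q\in\cQ(n)}(q+1). \label{eq:rho}
\end{align}

The following lemma brings runs and gaps together.

\begin{lemma}\label{lm:close}
If $q\nmid m$, $q\geq h(m)$, and $\ell(m)\geq q\,g(m)$, then $mq$ is pseudoperfect.
\end{lemma}

\begin{proof}
Let $\{a,\ldots,b\}$ be a longest run in $S(m)$. Since $b\leq\sigma(m)\leq qm$, the interval $[m-b/q,\,m-a/q)$ is contained in $[0,m)$. Its length is at least $g(m)$, so it contains some $t\in S(m)$. Then $s:=q(m-t)$ belongs to the run. Thus $mq=qt+s$, where $s$ is a sum of distinct divisors of $m$, and $qt$ is a sum of distinct numbers $qd$ with $d\mid m$ and $d<m$.
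\end{proof}

We now come to the general source of long runs.

\begin{lemma}\label{lm:fourier}
Let $j\geq0$ be an integer, $r=22+j$, and $P=120\cdot1.3^j$. If $m$ is a product of $r$ distinct primes not exceeding $P$, then $\ell(m)\geq P$.
\end{lemma}

\begin{proof}
Let $\nu(a)$ be the probability that a uniformly chosen set of divisors of $m$ has sum $a$, and let $\widehat{\nu}(\theta)=\sum_{a\in\Z}\nu(a)\exp(2\pi ia\theta)$. Fix $\theta\in[-1/2,1/2]$. For each $d\mid m$ choose $x_d\in[-1/2,1/2]$ with $x_d\equiv d\theta\pmod1$. Since $\cos t\leq\exp(-t^2/2)$ for $|t|\leq\pi/2$, we have
\begin{equation}\label{eq:cos}
|\widehat{\nu}(\theta)|^2=\prod_{d\mid m}\cos^2(\pi x_d)\leq\exp\Big(-\pi^2\sum_{d\mid m}x_d^2\Big).
\end{equation}
Call $d$ \emph{large} if $|x_d|\geq1/(P+1)$.

Write $m=p_1\cdots p_r$. Each divisor $d_0$ starts a path $d_0,d_1,\ldots,d_r=m/d_0$, in which $d_i=d_{i-1}/p_i$ if $p_i\mid d_{i-1}$ and $d_i=d_{i-1}p_i$ otherwise. Suppose that some path contains no large divisor. For neighbors $d$ and $dp$ on it, the number $x_{dp}-px_d$ is an integer of absolute value less than $1$, so it vanishes. Hence $x_d/d$ takes a constant value $y$ along the path. Both $d_0(\theta-y)$ and $d_r(\theta-y)$ are integers and $\gcd(d_0,d_r)=1$, so $\theta\equiv y\pmod1$. One of $d_0,d_r$ is at least $\sqrt m$, so $|y|\leq1/(2\sqrt m)$, and thus $|\theta|\leq1/(2\sqrt m)$.

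Consequently, if $|\theta|>1/(2\sqrt m)$, then all $2^r$ paths contain a large divisor. Each map $d_0\mapsto d_i$ is a bijection, so there are at least $2^r/(r+1)$ large divisors. For these $\theta$, the estimate \eqref{eq:cos} gives
\begin{equation}\label{eq:minor}
|\widehat{\nu}(\theta)|^2\leq\exp(-V),\qquad\text{where}\quad V:=\frac{\pi^2\,2^r}{(r+1)(P+1)^2}.
\end{equation}

Now assume that $\ell(m)<P$ and put $N=\lceil P\rceil$. For every $a\in\Z$, the function $\nu$ vanishes at one of the points $a,\ldots,a+N$, so the Cauchy--Schwarz inequality gives
\[ \nu(a)^2\leq N\sum_{i=0}^{N-1}\big(\nu(a+i+1)-\nu(a+i)\big)^2. \]
Summing over $a$ and using Parseval's identity and \eqref{eq:minor}, we get
\[ \|\nu\|_2^2\leq N^2\int_{-1/2}^{1/2}4\sin^2(\pi\theta)\,|\widehat{\nu}(\theta)|^2\,\mathrm{d}\theta
\leq\frac{\pi^2N^2}{m}\|\nu\|_2^2+4N^2\exp(-V). \]
Here $m\geq r!>2\pi^2N^2$, so $\|\nu\|_2^2\leq8(P+1)^2\exp(-V)$. On the other hand, $\nu$ is a probability distribution on at most $\sigma(m)+1\leq(P+1)^r$ points, so $\|\nu\|_2^2\geq(P+1)^{-r}$. Therefore
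\begin{equation}\label{eq:V}
V\leq(r+2)\log(P+1)+\log8.
\end{equation}
For $j=0$ the left side exceeds $122$ and the right side is less than $118$. When $j$ increases by $1$, the left side is multiplied by at least $2\cdot\frac{23}{24}\cdot1.3^{-2}>1.13$, and the right side by at most $\frac{25}{24}\big(1+\frac{\log1.3}{\log121}\big)<1.1$. Hence \eqref{eq:V} fails for every $j\geq0$.
\end{proof}

\begin{lemma}\label{lm:sparse}
Suppose that $n$ is not pseudoperfect and that $h(n)\leq5$. Then its free primes satisfy
\[ q_{23+j}>120\cdot1.3^j \]
for every $j\geq0$ for which $q_{23+j}$ exists.
\end{lemma}

\begin{proof}
Take $r$ and $P$ as in Lemma \ref{lm:fourier} and suppose that $q:=q_{r+1}\leq P$. Write $n_{<q}=m_0m_1$, where $m_0$ consists of the full powers of $q_1,\ldots,q_r$ in $n$. Lemma \ref{lm:gaps} gives $g(n_{<q})\leq m_1$. Lemma \ref{lm:fourier} gives $\ell(m_0)\geq\ell(q_1\cdots q_r)\geq P$. All prime factors of $m_1$ are less than $P$, so Lemma \ref{lm:runs}(a) yields
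\[ \ell(n_{<q})\geq Pm_1\geq q\,g(n_{<q}). \]
By Lemma \ref{lm:close}, the divisor $qn_{<q}$ of $n$ is pseudoperfect, which is a contradiction.
\end{proof}

Finally, we record the few explicit facts that will be needed.

\begin{lemma}\label{lm:small}
\textup{(a)} The following numbers are pseudoperfect: $2^kp$ for odd $p<2^{k+1}$; $70p$ for $11\leq p\leq43$; $4\cdot11\cdot13$; and $10pp'$ for $p\in\{11,13\}$ and $p'\in\{17,19\}$.

\textup{(b)} We have $\ell(105)\geq51$, $\ell(165)\geq29$, and $\ell(15u)\geq30$ for $u\in\{13\cdot17,\,19\cdot23\}$.
\end{lemma}

\begin{proof}
(a) First, $2^kp=(2^k-1)p+p$, and we expand $2^k-1$ and the last $p$ in binary. Second,
\[ 70p=(35+14+10+7+2+1)p+p. \]
Each prime $p$ between $11$ and $43$ exceeds one of $10$, $10+7$, $14+7$, $14+10+5$, $35$, $35+5$ by $0$, $1$, $2$, or $1+2$, so it lies in $S(70)$. For the remaining numbers $n=572$, $1870$, $2090$, $2210$, $2470$, the value of $\sigma(n)-2n$ is, respectively,
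\[ 26+4+2,\quad 110+22+11+5,\quad 110+19+11,\quad 85+26+5,\quad 95+5. \]
In each case the proper divisors not displayed add up to $n$.

(b) We have $B:=S(15)=B_0\cup(15+B_0)$, where $B_0=\{0,1,3,4,5,6,8,9\}$. Also, $S(105)=B+7B$ and $S(165)=B+11B$. Since $B=24-B$, the computation \eqref{eq:trade} shows that $S(15u)$ contains a translate of $B+4B$.

Observe that $\{0,2\}+B_0=\{0,\ldots,11\}$ and $\{0,3\}+B_0\supseteq\{3,\ldots,9\}$. Hence $B+\delta B$ contains
\begin{itemize}
\item $x+\delta i$ for $0\leq i\leq11$, whenever $x,\,x+2\delta\in B$;
\item $x+\delta i$ for $3\leq i\leq9$, whenever $x,\,x+3\delta\in B$.
\end{itemize}
For $\delta=4$, use $x=0,1,15$ in the first item and $x=6$ in the second. This gives $\{15,\ldots,45\}\subseteq B+4B$. For $\delta=7$, use $x=1,4,5,6,9$ in the first item and $x=0,3$ in the second. This gives $\{18,\ldots,69\}\subseteq B+7B$. Lastly, $B\subseteq\{0,\ldots,24\}$ meets every residue class modulo $11$ and contains $\{3,4,5,6\}$, so $\{47,\ldots,76\}\subseteq B+11B$.
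\end{proof}


\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Suppose that the theorem is false and let $n$ be the smallest counterexample. No divisor of $n$ is pseudoperfect. For a prime $p\mid n$ we thus have $h(n/p)<3$, and so
\[ 3\leq h(n)\leq\Big(1+\frac1p\Big)h(n/p)<\frac92. \]
Let $2^k$ be the largest power of $2$ dividing $n$, where $k\geq0$. By Lemma \ref{lm:small}(a),
\begin{equation}\label{eq:oddlarge}
\text{every odd prime factor of $n$ exceeds $2^{k+1}$.}
\end{equation}
Hence $n_{<3}=1$ if $3\mid n$, and $h(n_{<5})\leq3/2$ if $5\mid n$ or $7\mid n$. By the first assertion of Lemma \ref{lm:gaps}(a),
\begin{equation}\label{eq:notfree}
\text{neither $3$ nor $5$ is free in any divisor of $n$.}
\end{equation}
Let $q_1<q_2<\cdots$ be the free primes of $n$, which exist by \eqref{eq:Kall}, and put
\[ E(y):=w\big(\cQ(n)\cap[y,\infty)\big). \]
We need two claims. The first says that large primes contribute little to the abundancy.

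\begin{claim}\label{cl:tails}
We have $q_1\leq23$ and, for every $y\geq29$,
\begin{equation}\label{eq:master}
h(2^k)\;w\big(\{p\mid n:2<p<y\}\big)\;E(y)>3.
\end{equation}
Moreover,
\begin{gather*}
E(29)<1.48,\qquad E(47)<1.33,\qquad E(139)<1.21,\\
E(300)<1.12,\qquad E(5000)<1.01.
\end{gather*}
If no two twin primes from $[29,113]$ both divide $n$, then $E(29)<1.3894$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:tails}]
Lemma \ref{lm:sparse} gives $\log w(q_{23+j})<1/(119\cdot1.3^j)$. The free primes after the first $22$ therefore contribute to $w(\cQ(n))$ a factor less than
\[ \exp\Big(\frac{13}{3\cdot119}\Big)<1.0371. \]
For the $22$ primes from $29$ to $127$ the value of $w$ is less than $1.4367$. If $q_1\geq29$, then \eqref{eq:Kall} would give $h(n)<2\cdot1.4367\cdot1.0371<3$. Hence $q_1\leq23$, and \eqref{eq:master} follows from \eqref{eq:Kfirst}.

At most $21$ of the first $22$ free primes are at least $29$. So, for $y\geq29$, the number $E(y)$ is less than $1.0371$ times the value of $w$ on the $21$ smallest primes that are at least $y$. For $y=29,47,139,300$ this value is less than
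\[ 1.4254,\qquad 1.2812,\qquad (139/138)^{21},\qquad (300/299)^{21}, \]
respectively, the first two products running over the primes in $[29,113]$ and in $[47,149]$. This gives four of the bounds. The fifth follows from
\[ \log E(5000)\leq\frac{37}{4999}+\sum_{j\geq15}\frac{1}{119\cdot1.3^j}<0.009. \]
Under the assumption on twin primes, the extremal set of $21$ primes is obtained from those in $[29,113]$ by replacing $31,43,61,73,103,109$ with $127,131,137,139,149,151$. Its value of $w$ is less than $1.3396$, and $1.3396\cdot1.0371<1.3894$.
\end{proof}

The second claim provides a run to start from.

\begin{claim}\label{cl:seed}
There are coprime divisors $b$ and $u$ of $n$ with the following properties.
\begin{enumerate}
\item[(i)] The number $b$ is divisible by $2^k$ and by every prime factor of $n$ less than $11$. The number $u$ is a product of at most four distinct primes from $[11,113]$.
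\item[(ii)] We have $h(2^k)\,w(\{p\mid bu:p>2\})<2.24$.
\item[(iii)] Either $\ell(bu)\geq42$, or else $\ell(bu)\geq27$ and some prime factor $p\leq23$ of $n$ does not divide $bu$.
\item[(iv)] One of the following holds:
\begin{enumerate}
\item[(A)] $b\in\{105,165\}$ and $u=1$;
\item[(B)] $b=15$ and $u\in\{13\cdot17,\,19\cdot23\}$;
\item[(C)] $b=n_{<11}$ is divisible by neither $70$ nor $105$, and $\ell(bu)\geq3\sigma(b)$.
\end{enumerate}
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:seed}]
Let $\cR$ be the set of odd prime factors of $n$ up to $23$. By Claim \ref{cl:tails},
\begin{equation}\label{eq:R}
h(2^k)\,w(\cR)>3/1.48>2.027.
\end{equation}
In each of the five cases below, property (i) will be clear from the construction.

\smallskip
\emph{Case 1: $k\geq2$.}
By \eqref{eq:oddlarge} and $q_1\leq23$ we have $k\leq3$. Take $b=n_{<11}=2^k$.

If $k=3$, then $\cR\subseteq\{17,19,23\}$ and $w(\cR)>1.08>w(17)$. Let $u$ be the product of two elements of $\cR$. Since $\ell(8)=15$, Lemma \ref{lm:runs}(b) gives $\ell(bu)\geq45$.

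If $k=2$, then $\cR\subseteq\{11,13,17,19,23\}$ and $w(\cR)>1.158$. By Lemma \ref{lm:small}(a), the set $\cR$ does not contain both $11$ and $13$. Since
\begin{equation}\label{eq:pairs}
w(11,23)=1.15\qquad\text{and}\qquad w(13,17)<1.1511,
\end{equation}
it contains either $11$ and one of $17,19$, or three of the primes $13,17,19,23$. Either way, two of its elements differ by $6$ or $8$, and we let $u$ be their product. Since $\ell(4)=7$, Lemma \ref{lm:runs}(b) gives $\ell(bu)\geq49$.

For both values of $k$ we have (C), and the product in (ii) is less than $2.11$.

\smallskip
From now on $k\leq1$. By \eqref{eq:oddlarge}, at most one of the primes $2$ and $3$ divides $n$, and it contributes the factor $3/2$ to the left sides of \eqref{eq:master} and \eqref{eq:R}.

\smallskip
\emph{Case 2: $n$ is coprime to $6$ or coprime to $35$.}
As $w(5,7)<3/2$, the primes below $11$ contribute at most $3/2$ to \eqref{eq:R}. Since
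\[ \tfrac32\,w(11,13,17,19)<2.005\qquad\text{and}\qquad w(11,13,17,19,23)<1.4, \]
all of $11,13,17,19,23$ divide $n$, and $b:=n_{<11}>1$. Take $u=11\cdot13\cdot17\cdot19$, so that (ii) holds. Starting from $\ell(1)=1$, two applications of Lemma \ref{lm:runs}(b) give $\ell(u)\geq9$. Lemma \ref{lm:runs}(a) then gives $\ell(bu)\geq9\sigma(b)\geq27$. The prime $23$ is left over for (iii), and (C) holds.

\smallskip
In the remaining cases $n$ is divisible by exactly one of $2,3$ and by at least one of $5,7$.

\smallskip
\emph{Case 3: $35\mid n$.}
We have $\frac32\,w(5,7)<2.19$ and $2.19\cdot1.33<3$. By \eqref{eq:master} with $y=47$, the number $n$ has a prime factor in $[11,43]$. Lemma \ref{lm:small}(a) now shows that $70\nmid n$, so $105\mid n$. Take $b=105$ and $u=1$. Property (iii) follows from Lemma \ref{lm:small}(b).

\smallskip
\emph{Case 4: $35\nmid n$, and two twin primes from $[11,113]$ both divide $n$.}
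Let $u$ be their product and let $b=n_{<11}$. Lemma \ref{lm:runs}(b) gives $\ell(u)\geq3$. We can apply Lemma \ref{lm:runs}(a), first with the prime $2$ or $3$, and then with the prime $5$ or $7$. This gives $\ell(bu)\geq3\sigma(b)\geq54$, so (iii) and (C) hold. The product in (ii) is at most $\frac32\,w(5,11,13)<2.24$.

\smallskip
\emph{Case 5: $35\nmid n$, and no two twin primes from $[11,113]$ both divide $n$.}
The last assertion of Claim \ref{cl:tails} gives
\[ w(\cR\setminus\{3\})>2/1.3894>1.4394. \]
Since $w(7,11,17,23)<1.426$, we must have $5\mid n$, and hence $7\nmid n$. It follows that $w(\cR\cap[11,23])>1.1515$. Comparing this with \eqref{eq:pairs}, we see that $\cR$ contains a prime $p\in\{11,13\}$ and a prime $p'\in\{17,19\}$, and that it also contains $23$ if $p=13$. The number $10pp'$ is pseudoperfect by Lemma \ref{lm:small}(a), so $n$ is odd and $15\mid n$.

If $p=11$, take $b=165$ and $u=1$, which leaves $p'$ over. If $p=13$, take $b=15$, and take $u=13\cdot17$ or $u=19\cdot23$ according as $p'=17$ or $p'=19$. This leaves $23$ or $13$ over. Property (iii) follows from Lemma \ref{lm:small}(b), and the product in (ii) is at most $w(3,5,13,17)<2.16$.
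\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. Fix $b$ and $u$ as in Claim \ref{cl:seed}. Let $11\leq p_1<p_2<\cdots$ be the prime factors of $n$ that do not divide $bu$. Each of the numbers
\[ 2.24\cdot1.33,\qquad 2.24\cdot w(11)\cdot1.21,\qquad 2.24\cdot w(11,13)\cdot1.12 \]
is less than $3$. So (ii) and \eqref{eq:master} with $y=47,139,300$ show that $p_1,p_2,p_3$ exist and that
\[ p_1\leq43,\qquad p_2<139,\qquad p_3<300. \]
We set aside the prime $q:=p_2$ for use in Lemma \ref{lm:close}, and define
\[ m:=b\prod_{\substack{p^e\parallel n\\ p<5000,\ p\nmid buq}}p^e. \]
The numbers $m,u,q$ are pairwise coprime and their product divides $n$.

\smallskip
\emph{The run.}
Start from $bu$ and adjoin the remaining prime powers of $m$ using Lemma \ref{lm:runs}(a). Property (iii) allows us to begin with the power of $p_1$, after which the run has length at least $27\cdot12>300$. We continue with the power of $p_3\geq17$, after which its length is at least $27\cdot12\cdot18>5000$. All other prime powers can then be adjoined. Thus
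\begin{equation}\label{eq:finalrun}
\ell(mu)\geq\frac{\ell(bu)}{\sigma(b)}\,\sigma(m)=\frac{\ell(bu)}{\sigma(b)}\,\rho(m)\,g(m).
\end{equation}

\smallskip
\emph{The gap.}
By \eqref{eq:Ktail} and Claim \ref{cl:tails}, the number $n':=n_{<5000}$ satisfies $K(n')>3/1.01$. This exceeds $2w(7)$, so $n'$ has at least two free primes, by \eqref{eq:Kall} and \eqref{eq:notfree}. Hence $\rho(n')\geq6\cdot8\cdot12=576$ by \eqref{eq:rho}, and
\[ h(n')=K(n')\,\frac{\rho(n')}{\rho(n')+1}>2.96. \]
The number $m$ is obtained from $n'$ by deleting the primes that divide $uq$ and, in cases (A) and (B), by lowering to $1$ the exponents of the primes that divide $b$. Lowering the exponent of $p$ multiplies the abundancy by at least $1-p^{-2}$. Since $q\geq13$, we obtain
\begin{align*}
h(m)&>2.96\cdot\tfrac89\cdot\tfrac{24}{25}\cdot\tfrac{48}{49}\,/\,w(13)>2.2 &&\text{in case (A),}\\
h(m)&>2.96\cdot\tfrac89\cdot\tfrac{24}{25}\,/\,w(13,17,19)>2 &&\text{in case (B),}\\
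h(m)&>2.96\,/\,w(11,13,17,19,23)>2 &&\text{in case (C).}
\end{align*}
If $7\mid m$, then by (iv) the number $m_{<7}$ is $1$, $2$, $15$, or a power of $3$ or of $5$. Its abundancy is less than $12/7$, so $7$ is not free in $m$, by Lemma \ref{lm:gaps}(a). In view of \eqref{eq:notfree}, all free primes of $m$ are at least $11$. By \eqref{eq:Kall} there is at least one of them, and in case (A) there are at least two, because $2w(11)=2.2$. Now \eqref{eq:rho} gives
\[ \rho(m)\geq10\cdot12=120\ \text{ always},\qquad \rho(m)\geq10\cdot12\cdot14=1680\ \text{ in case (A)}. \]
In particular the prime factors of $u$, which are at most $113$, are absorbed one after another when we pass from $m$ to $mu$. Therefore
\begin{equation}\label{eq:finalgap}
g(mu)\leq g(m).
\end{equation}

\smallskip
By Lemma \ref{lm:small}(b) and (iv), the coefficient of $g(m)$ in \eqref{eq:finalrun} is at least
\[ \tfrac{29}{288}\cdot1680,\qquad \tfrac{30}{24}\cdot120,\qquad 3\cdot120 \]
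in cases (A), (B), (C), respectively. Each of these numbers is at least $150$. Together with \eqref{eq:finalgap} this gives
\[ \ell(mu)\geq150\,g(mu)>q\,g(mu). \]
Since $q\geq13>h(mu)$, Lemma \ref{lm:close} shows that $muq$ is pseudoperfect. It is a divisor of $n$, and this contradiction proves Theorem \ref{thm:main}. \qed


\section{A concrete bound without small odd primes}
\label{sec:concrete}

We do not claim that $3$ is the least admissible constant. That constant is at least $h(70)=72/35$, and its exact value remains unknown. The lemmas of Section \ref{sec:lemmas} do show that only numbers with a small odd prime factor are relevant to it.

\begin{theorem}\label{thm:rough}
If $n$ is weird and $p$ is its least odd prime factor, then
\[ \frac{\sigma(n)}{n}<2\exp\Big(\frac{4\log p+27}{p-1}\Big). \]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} we have $h(n)<3$, so Lemma \ref{lm:sparse} applies. Put $J=\lfloor4\log p\rfloor$. Since $4\log1.3>1$, we have $120\cdot1.3^J\geq p$. The first $22+J$ free primes of $n$ are at least $p$, and the later ones satisfy $q_{23+J+i}>1.3^ip$. Therefore
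\[ \log w(\cQ(n))\leq\frac{22+J}{p-1}+\sum_{i\geq0}\frac{1}{1.3^i(p-1)}<\frac{4\log p+27}{p-1}, \]
and the result follows from \eqref{eq:Kall}.
\end{proof}


\end{document}
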